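# A short proof of the dimension bounds for dense random bipartite posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biró, Hamburger, Kierstead, Pór, Trotter and Wang proved three upper bounds and four lower bounds on the dimension of a dense random bipartite poset. We give a short, self-contained proof of all seven, with the original constants and ranges. It avoids Talagrand's inequality, Janson's inequality, Latin rectangles, and the independent-events construction of Erdős, Kierstead and Trotter. As a by-product, we determine the second-order term of the dimension when the density is fixed.

## 1. Introduction

Let $A$ and $B$ be disjoint sets of size $n$. In the random bipartite poset $P$, each pair $(a,b)\in A\times B$ independently satisfies $a<b$ with probability $p=1-q$, and there are no other relations. As in [1], $\dim(P)$ is the least number of linear extensions such that every incomparable pair $(a,b)\in A\times B$ has $a$ above $b$ in one of them. Put

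$$D=n-\dim(P),\qquad g(x)=-\log(1-x),\qquad \theta=g(q),\qquad \lambda=\sum_{i\ge1}g(q^i).$$

Thus $\lambda=\log(1/\phi(q))$, where $\phi(q)=\prod_{i\ge1}(1-q^i)$ is Euler's function. Logarithms are natural, $n$ is large, and "a.a.s." means with probability tending to 1.

The following is the main result of [1] (Theorems 1.9 and 1.10 in the arXiv version).

**Theorem 1.** *Fix $0<\epsilon<1$. Put $z=n^2q\lambda$ and $\zeta=\log n+4\log q-8\log\log n$. Each of these bounds holds a.a.s. in its range.*

| | Bound | Range |
|---|---|---|
| (U1) | $D>(2-\epsilon)\log(qn)/q$ | $n^{-1}\log^2n\le q\le n^{-1/2}\log n$ |
| (U2) | $D>qn/(2\log(qn))$ | $n^{-1/2}\log n<q\le n^{-1/3}$ |
| (U3) | $D>\lambda n/\log z$ | $n^{-1/3}<q\le1/2$ |
| (L1) | $D<(2+\epsilon)\log(qn)/q$ | $n^{-1}\log^2n\le q\le n^{-4/5}$ |
| (L2) | $D<32\sqrt{n\log n/q}$ | $n^{-4/5}\le q\le(32\log n/n)^{1/3}$ |
| (L3) | $D<8qn$ | $(32\log n/n)^{1/3}\le q\le\frac18n^{-1/4}\log^3n$ |
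| (L4) | $D<24qn/\zeta$ | $\frac18n^{-1/4}\log^3n\le q\le1/2$ |

The letters U and L refer to upper and lower bounds on $\dim(P)$. The usual Dushnik–Miller dimension lies between $\dim(P)$ and $\dim(P)+2$. Our proofs leave room for this difference, so they apply to either definition.

**Previous work.** Erdős, Kierstead and Trotter [2] introduced the model. For $n^{-1+\epsilon}<q\le1/2$, they proved that a.a.s.

$$(1/2-o(1))\,\theta n/\log n\le D\le O_\epsilon(n/\log n).$$

Theorem 1 sharpened these bounds, and it shows that the expected dimension is not monotone in $p$. Gao and Kumar [5] later treated smaller $q$, determining the order of $\dim(P)$. I know of no proof of Theorem 1 other than the one in [1].

**What is new.** The proof below makes three main simplifications.

1. In [1], (L2) and (L3) use Janson's inequality. The proof of (L4) is only outlined, and relies on the construction of a family of independent events in [2, pp. 262–268]. Here all three follow from one short estimate, Lemma 5, which does not need the events to be independent.
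2. In [1], (U3) needs generalized Latin rectangles. Here (U2) and (U3) follow, in stronger form, from partitioning $A$ into blocks and covering a few leftover pairs one at a time.
3. In [1], (U1) uses Talagrand's inequality and a case analysis of a double sum. Here the second moment takes one line, and the bounded differences inequality suffices.

The method also yields the following new result. It is proved in Section 5 and is not needed for Theorem 1.

**Theorem 2.** *For fixed $0<q<1$, a.a.s. $D=(2+o(1))\lambda n/\log n$.*

The authors of [1] expected (U3) to be asymptotically tight. For fixed $q$, the true value of $D$ is four times that bound.

**Credit.** Truncating linear extensions to short lists, taking a union bound over the lists, and using positive correlation are ideas from [2]. The outlines of the proofs of (U1) and (L1) follow [1], and Proposition 3 adds an alteration step to the construction used there for (U2). The block device in (U1) is due to Frieze [4], and was used for bipartite graphs by Perkins and Wang [9]. Inequality (F) below is due to Finner [3]; see also [6]. The link between dimension and chain graphs is classical [10].

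**Tools.** We use the inequalities of Markov, Cauchy–Schwarz and Hölder, König's theorem, and two standard facts.

- *Harris's inequality* [7]. Decreasing events $E_i$ determined by independent bits satisfy $\mathbb P(\bigcap E_i)\ge\prod\mathbb P(E_i)$.
- *Bounded differences* [8]. Suppose $\nu$ is a function of $k$ independent variables, and changing one of them changes $\nu$ by at most 1. Then $\mathbb P(\nu\ge\mathbb E\nu+u)\le e^{-2u^2/k}$ for $u\ge0$.

We also use that $\theta\sim q$ as $q\to0$, and that

$$q\le\theta\le\lambda\le1.84\,\theta\le4q\qquad\text{for }q\le1/2.\tag{1}$$

To check (1), note that $g(x)/x$ is increasing. This gives $q\le\theta\le2q$ and $g(q^{i+1})\le g(q^i)/2$. Hence $\lambda\le\theta+2g(q^2)=3\theta-2\log(1+q)$. Finally, $\log(1+q)/\theta$ is decreasing in $q$, so it is at least $\log(3/2)/\log2>0.58$.

## 2. Chain graphs

Let $G$ be the bipartite graph of incomparable pairs in $A\times B$. Its edges appear independently with probability $q$. We identify graphs with their edge sets, and write $N(v)$ for the neighbourhood of $v$ in $G$. A *hole* is a pair of sets $S\subseteq A$, $T\subseteq B$ with no edge between them.

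A *chain graph* is a bipartite graph in which the neighbourhoods of the vertices of $A$ are nested. The neighbourhoods of the vertices of $B$ are then nested too. Stars are chain graphs. So is the *double star* formed by all edges meeting a given edge.

The pairs $(a,b)$ with $a$ above $b$ in a linear extension form a chain subgraph of $G$. Conversely, given a chain subgraph $H$, order $A$ by increasing $H$-neighbourhood. Insert each $b\in B$ just below its lowest $H$-neighbour, or at the top if it has none. The result is a linear extension in which $a$ is above $b$ exactly when $ab\in H$. Therefore

> $\dim(P)$ is the least number of chain subgraphs that cover the edges of $G$.

**The structure of a cover.** Suppose $D\ge m$, and cover $G$ by chain subgraphs $H_1,\dots,H_d$, possibly empty, where $d=n-m$. For $j=1,\dots,d$ in turn, choose $a_j\in A\setminus\{a_1,\dots,a_{j-1}\}$ with the largest $H_j$-neighbourhood. Choose $b_j\in B$ in the same way. Let $X\subseteq A$ and $Y\subseteq B$ be the sets of unchosen vertices, so that $|X|=|Y|=m$.

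For each $j$, order $\{a_j\}\cup X$ by decreasing $H_j$-neighbourhood as $x_{j0},x_{j1},\dots,x_{jm}$. By the choice of $a_j$, we may take $x_{j0}=a_j$. Define $y_{j0}=b_j,y_{j1},\dots,y_{jm}$ likewise. Since the neighbourhoods are nested,

$$x_{ji}y_{j\ell}\in H_j\quad\Longrightarrow\quad\{x_{j0},\dots,x_{ji}\}\times\{y_{j0},\dots,y_{j\ell}\}\subseteq G.\tag{2}$$

## 3. Upper bounds on the dimension

### Proof of (U2) and (U3)

**Proposition 3.** *If $q\le1/2$ and $qn\to\infty$, then a.a.s. $D\ge(1-o(1))\,\theta n/\log(qn)$.*

*Proof.* Fix $0<\eta<1$ and put $m=\lfloor(1-\eta)\theta n/\log(qn)\rfloor$. Partition $A$ into $m$ blocks, each of size at least $n/m-1$, and choose a leader in each block. For each of the $n-m$ non-leaders $a$, with leader $x$, take the chain graph that joins $a$ to $N(a)$ and $x$ to $N(a)\cap N(x)$.

An edge $xy$ is left uncovered only if $x$ is a leader and is the only neighbour of $y$ in its block. The expected number of such edges is at most

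$$mnq\,p^{\,n/m-2}\le4mnq\,e^{-\theta n/m}\le4m(qn)^{-\eta}=o(m).$$

Cover each of them by its own chain graph. By Markov's inequality, a.a.s. $\dim(P)\le n-m+o(m)$. ∎

Since $\theta\ge q$, this gives (U2). It also gives (U3), because (1) implies $z\ge(qn)^2$ and hence

$$\frac{\lambda n}{\log z}\le0.92\,\frac{\theta n}{\log(qn)}.$$

### Proof of (U1)

We find a large hole and match almost all of the remaining vertices.

**Lemma 4.** *With probability at least $1-(2/e)^{2n}$, every induced subgraph of $G$ with $n'\ge n/2$ vertices on each side has a matching that misses at most $4/q$ vertices on each side.*

*Proof.* The probability that some hole $(S,T)$ has $|S||T|\ge2n/q$ is at most $4^ne^{-2n}$. Suppose there is no such hole, and let a maximum matching of the subgraph have size $n'-\delta$. By König's theorem, the complement of a minimum vertex cover is a hole with $|S|+|T|=n'+\delta$. Both sizes lie in $[\delta,n']$, so $\delta n'\le|S||T|<2n/q$. ∎

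Now let $q$ be in the range of (U1), so $q\to0$ and $qn\to\infty$. Put

$$k=\lfloor(2-\epsilon/2)\log(qn)/\theta\rfloor,\qquad h=\lfloor n/k\rfloor.$$

Then $k=o(n)$ and $e^{\theta k/2}\le(qn)^{1-\epsilon/4}=o(h)$.

Fix $k$ disjoint blocks of size $h$ in each of $A$ and $B$. A *transversal* of a side consists of one vertex from each of its blocks. Let $Z$ count the holes formed by two transversals. Two independent uniform transversals of one side share $\mathrm{Bin}(k,1/h)$ vertices. Let $I$ and $J$ be independent variables with this distribution. Since $IJ\le k(I+J)/2$,

$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\mathbb E\,e^{\theta IJ}\le\big(\mathbb E\,e^{\theta kI/2}\big)^2\le\Big(1+\frac{e^{\theta k/2}}h\Big)^{2k}=e^{o(k)}.$$

By Cauchy–Schwarz, $\mathbb P(Z>0)\ge e^{-o(k)}$.

Let $\nu$ be the maximum, over transversals $T$ of $B$, of the number of blocks of $A$ that contain a vertex with no neighbour in $T$. Changing the edges at one block of $A$ changes $\nu$ by at most 1. Also, $Z>0$ implies $\nu=k$. Hence

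$$e^{-o(k)}\le\mathbb P(\nu=k)\le\exp\big(-2(k-\mathbb E\nu)^2/k\big).$$

So the nonnegative variable $k-\nu$ has mean $o(k)$, and a.a.s. $\nu=(1-o(1))k$.

By definition of $\nu$, there is a hole with $\nu$ vertices on each side. Apply Lemma 4 to the rest of $G$, obtaining a matching of size $n-\nu-\delta$ with $\delta\le4/q=o(k)$. The double stars of the matching edges and the stars of the $2\delta$ missed vertices cover $G$. Thus $D\ge\nu-\delta=(1-o(1))k$ a.a.s. Since $\theta\sim q$, this proves (U1). ∎

## 4. Lower bounds on the dimension

### Proof of (L1)

Put $r=\lceil(2+\epsilon/2)\log(qn)/q\rceil$. The expected number of holes with $r$ vertices on each side is at most

$$(en/r)^{2r}e^{-qr^2}\le\big((qn)^2e^{-qr}\big)^r=o(1).$$

Let $c$ be the number of vertices that lie on 4-cycles of $G$. Then $\mathbb Ec\le n^4q^4\le1/q$, so a.a.s. $c\le(\epsilon/2)\log(qn)/q$.

Take $m=D$ in Section 2. By (2), every edge between $X$ and $Y$ lies on a 4-cycle. Deleting the vertices on 4-cycles therefore turns $(X,Y)$ into a hole. So a.a.s. $D\le r-1+c<(2+\epsilon)\log(qn)/q$. ∎

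### A probability estimate

Let $\xi_1,\dots,\xi_M$ be nonnegative functions of finitely many independent bits. Suppose each bit affects at most $R$ of them, where $R\ge1$. Finner's inequality states that

$$\mathbb E\prod_i\xi_i\le\prod_i\big(\mathbb E\,\xi_i^R\big)^{1/R}.\tag{F}$$

To prove it, let $\mathbb E'$ denote averaging over the last bit. At most $R$ factors depend on that bit, so Hölder's inequality gives $\mathbb E'\prod\xi_i\le\prod(\mathbb E'\xi_i^R)^{1/R}$. Now apply induction on the number of bits to the functions $(\mathbb E'\xi_i^R)^{1/R}$.

**Lemma 5.** *Let $F\subseteq A\times B$. For each $f\in F$, fix a finite family of nonempty subsets of $(A\times B)\setminus\{f\}$, called its witnesses. Give a witness $W$ the weight $g(q^{|W|})$. Say that $f$ uses itself and every pair in its witnesses. Suppose that*

- *the total weight of the witnesses, summed over all $f\in F$, is at most $w|F|$, and*
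- *each pair is used by at most $R$ members of $F$.*

*Then the probability that every $f\in F\cap G$ has a witness contained in $G$ is at most $\exp(-q|F|e^{-w}/R)$.*

*Proof.* Call $f$ *bad* if $f\in G$ but none of its witnesses is contained in $G$. Let $w_f$ be the total weight of its witnesses. By Harris's inequality,

$$\beta_f:=\mathbb P(f\text{ is bad})\ge q\prod_W(1-q^{|W|})=qe^{-w_f}.$$

By convexity, $\sum_f\beta_f\ge q|F|e^{-w}$. Apply (F) to the indicators of the events "$f$ is not bad". The probability that no $f$ is bad is at most $\prod_f(1-\beta_f)^{1/R}\le\exp(-\sum_f\beta_f/R)$. ∎

**Proposition 6.** *Let $1\le s\le m<n$ be integers, depending on $n$, with $n^2q^{s+2}\to0$. Then a.a.s. $D<m$, provided that one of*

$$\Lambda_1=\frac{qm^2}{s}\,e^{-2s\theta n/m},\qquad\Lambda_2=\frac{qk^2(m-k)}{2s^2n}\,e^{-2\lambda n/k}$$

*is at least $(2s+3)n\log n$. Here $k$ may be any integer with $1\le k<m$.*

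*Proof.* A *scheme* consists of $n-m$ lists in $A$ and $n-m$ lists in $B$. Each list is a sequence of $s+1$ distinct vertices. Its first vertex, the *head*, appears in no other list. Let $X\subseteq A$ and $Y\subseteq B$ be the sets of non-heads, each of size $m$.

A pair $xy\in X\times Y$ is *supported* if some list contains $x$ and all vertices preceding $x$ in that list are adjacent to $y$, or if the same holds with $x$ and $y$ exchanged. The scheme is *valid* if every edge of $G$ between $X$ and $Y$ is supported.

The expected number of copies of $K_{s+2,s+2}$ in $G$ is at most $(n^2q^{s+2})^{s+2}$, so a.a.s. there are none. Suppose there are none and $D\ge m$. Then $\min(i,\ell)\le s$ in (2). Hence the lists $(x_{j0},\dots,x_{js})$ and $(y_{j0},\dots,y_{js})$ form a valid scheme.

There are at most $n^{(2s+2)n}$ schemes. By a union bound, it suffices to show that a fixed scheme is valid with probability at most $\min(e^{-\Lambda_1},e^{-\Lambda_2})$. We apply Lemma 5 with two choices of witnesses. In both, every supported pair in $F$ has a witness contained in $G$.

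*First choice: heads only.* Take $F=X\times Y$. Give $xy$ the witness $\{ay\}$ for each list with head $a$ that contains $x$. Give it the witness $\{xb\}$ for each list with head $b$ that contains $y$.

There are at most $2snm$ witnesses in total, each of weight $\theta$, so we can take $w=2s\theta n/m$. A head lies in only one list, so we can take $R=s$. Lemma 5 gives $e^{-\Lambda_1}$.

*Second choice: all predecessors.* Let $X_0$ consist of the $k$ vertices of $X$ that lie in the fewest lists, and define $Y_0$ likewise. Each of these vertices lies in at most $L=sn/(m-k)$ lists. Delete the vertices of $X\setminus X_0$ and $Y\setminus Y_0$ from all lists, and take $F=X_0\times Y_0$. For each shortened list containing $x$, give $xy$ the witness $\{vy:v\text{ precedes }x\}$. Do the same with $x$ and $y$ exchanged.

For a fixed list and a fixed vertex on the other side, these witnesses have distinct sizes, so their total weight is at most $\lambda$. There are at most $2nk$ such choices, so we can take $w=2\lambda n/k$. A pair containing a head is used at most $s$ times. A pair in $F$ is used at most $1+2(s-1)L$ times. So we can take $R=2sL$, and Lemma 5 gives $e^{-\Lambda_2}$. ∎

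### Proof of (L2), (L3) and (L4)

In each case, let $m$ be the claimed bound on $D$, rounded up. Then $\sqrt n\le m=o(n)$; for (L4), note that $\zeta\to\infty$ and $\zeta\le\log n$. Since $D$ is an integer, it suffices to prove $D<m$.

For (L2), take $s=5$. Then

$$n^2q^7\to0,\qquad qm^2\ge1024\,n\log n,\qquad qn/m\le1/\sqrt{32}.$$

For (L3), take $s=7$. Then

$$n^2q^9\to0,\qquad qm^2\ge64q^3n^2\ge2048\,n\log n,\qquad qn/m\le1/8.$$

In both cases $\theta\sim q$, so $s\theta n/m\le1$ for large $n$. Therefore

$$\Lambda_1\ge\frac{1024}{7e^2}\,n\log n>17\,n\log n\ge(2s+3)n\log n.$$

For (L4), take $s=\lceil3\log n/\log(1/q)\rceil=O(\log n)$, so that $n^2q^{s+2}\le1/n$. Take $k=\lceil m/2\rceil$. By (1), $2\lambda n/k\le16qn/m\le\zeta$. Since $e^{-\zeta}=\log^8n/(nq^4)$,

$$\Lambda_2=\Omega\Big(\frac{qm^3e^{-\zeta}}{s^2n}\Big)=\Omega\Big(\frac{q^4n^2e^{-\zeta}}{s^2\zeta^3}\Big)=\Omega(n\log^3n).$$

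This exceeds $(2s+3)n\log n=O(n\log^2n)$.

Proposition 6 applies in all three cases. This completes the proof of Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

Fix $0<q<1$.

**Upper bound on $D$.** Fix $\eta>0$ and take $s$ as in (L4). Put $k=\lceil(2+\eta)\lambda n/\log n\rceil$ and $m=\lceil(1+\eta)k\rceil$. Then $\Lambda_2\ge n^{2-2/(2+\eta)-o(1)}$, which exceeds $(2s+3)n\log n$. By Proposition 6, a.a.s. $D<m$.

**Lower bound on $D$.** Now let $s$ be a fixed positive integer, and put

$$\lambda_s=\sum_{i=1}^sg(q^i),\qquad r=\Big\lceil\frac{\log n}{2\lambda_s}\Big\rceil,\qquad h=\Big\lfloor\frac n{s(r+1)}\Big\rfloor,\qquad m=sh\sim\frac{2\lambda_sn}{\log n}.$$

Split $A$ into a set $X=\{0,\dots,s-1\}\times\mathbb Z_h$, a set of $rm$ heads, and $O(\log n)$ spare vertices. Form one list for each *slope* $c\in\{0,\dots,rs-1\}$ and each $u\in\mathbb Z_h$. It consists of its own head, followed by the $s$ points $(i,u+ic)$. Here $i$ runs cyclically through $0,\dots,s-1$, starting at $c\bmod s$. These lists have three properties.

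- The $h$ lists of a given slope are disjoint.
- Each vertex of $X$ occupies each of the $s$ positions after the head exactly $r$ times.
- Two vertices share at most one list. Indeed, for $i\ne i'$ and $c\ne c'$ we have $0<|(i-i')(c-c')|<rs^2<h$.

Construct $Y\subseteq B$ and lists in $B$ in the same way.

For a list $(v_0,\dots,v_s)$ on either side, take the chain graph joining each $v_i$ to $N(v_0)\cap\dots\cap N(v_i)$. These graphs cover all edges at heads and all supported edges between $X$ and $Y$. By the last two properties, a pair in $X\times Y$ is an unsupported edge with probability

$$q\prod_{i=1}^s(1-q^i)^{2r}=qe^{-2r\lambda_s}\le1/n.$$

Since $m^2/n=o(m)$, a.a.s. a further $o(m)$ stars cover the unsupported edges and the edges at spare vertices.

Suppose a list in $A$ and a list in $B$ are completely joined in $G$. Then the union of their two chain graphs is a chain graph. Indeed, the listed vertices of $A$ have nested neighbourhoods containing the whole $B$-list, and the neighbourhood of every other vertex of $A$ is an initial segment of the $B$-list.

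For a fixed slope, the completely joined pairs of lists form a random bipartite graph with $h$ vertices on each side. Its edges are independent and have the constant probability $q^{(s+1)^2}$. Apply Lemma 4 to this graph, and take a union bound over the $rs=O(\log n)$ slopes. A.a.s., for every slope, we can pair off all but $O(1)$ lists and merge their chain graphs. Therefore

$$\dim(P)\le rs\,(h+O(1))+o(m)\le n-m+o(m).$$

So a.a.s. $D\ge(2-o(1))\lambda_sn/\log n$. Since $\lambda_s\to\lambda$ as $s\to\infty$, the theorem follows. ∎

## References

1. C. Biró, P. Hamburger, H. A. Kierstead, A. Pór, W. T. Trotter and R. Wang, Random bipartite posets and extremal problems, *Acta Math. Hungar.* 161 (2020); arXiv:2003.07935.
2. P. Erdős, H. A. Kierstead and W. T. Trotter, The dimension of random ordered sets, *Random Structures Algorithms* 2 (1991), 253–275.
3. H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992), 1893–1901.
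4. A. M. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990), 171–175.
5. P. Gao and A. Kumar, The dimension of sparse and co-sparse random graph orders, arXiv:2504.19029.
6. D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, A tail bound for read-$k$ families of functions, *Random Structures Algorithms* 47 (2015); arXiv:1205.1478.
7. T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.
8. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
9. W. Perkins and Y. Wang, On the hardness of finding balanced independent sets in random bipartite graphs, arXiv:2307.13921.
10. M. Yannakakis, The complexity of the partial order dimension problem, *SIAM J. Algebraic Discrete Methods* 3 (1982), 351–358.
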